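\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CK}{{\mathbb C_K}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calH}{\mathcal H}
\newcommand{\na}{\mathrm{na}}
\newcommand{\NACY}{\mathrm{NACY}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
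\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{subsection}

\title[NA balanced metrics on abelian varieties and Calabi--Yau hypersurfaces]{Non-Archimedean balanced metrics: convergence on abelian varieties and its failure on Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-Archimedean balanced metrics, non-Archimedean Calabi--Yau metrics, Chow stability}
\subjclass[2020]{Primary 14G22; Secondary 14J32, 14K25, 14L24, 32Q26}

\begin{document}

\begin{abstract}
Goto proved that on a totally degenerate abelian variety over $\C((t))$, suitable non-Archimedean balanced metrics converge to the non-Archimedean Calabi--Yau metric. He expected the same for every maximally degenerate Calabi--Yau variety. We show that such balanced metrics exist exactly under Chow semistability. We extend the convergence theorem to abelian varieties with arbitrary reduction and to a class of their quotients, with the exact error. We then disprove the general expectation in every dimension $n\geq2$. On the hypersurfaces $x_0\cdots x_{n+1}+tF=0$ we determine all non-Archimedean balanced metrics: they do not depend on the level, and they stay at a positive distance from the Calabi--Yau metric. As an application, Donaldson's limit and the large complex structure limit do not commute for the Fermat family.
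\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Equip $K:=\C((t))$ with the absolute value $|t|=e^{-1}$, and consider a maximally degenerate polarized Calabi--Yau variety $(X,L)$ of dimension $n$ over $K$. The essential skeleton of the Berkovich space $X^\na$ carries a Lebesgue probability measure $\mu$. By \cite{BFJ15}, the equation
$$\MA(\phi)=(L^n)\mu$$
has a continuous plurisubharmonic solution $\phi^\NACY$, unique up to a constant. This is the \emph{non-Archimedean Calabi--Yau (NACY) metric}.

Over $\C$, the Calabi--Yau metric is the limit of balanced metrics \cite{Don01}, and these are obtained by minimizing the norm of the Chow form \cite{Zha96}. The same minimization over a non-Archimedean field leads to the critical metrics of Fang \cite{Fan22} and to the \emph{NA balanced metrics at level $k$} of Goto \cite{Got26}; see Definition~\ref{df:balanced}. When $X$ is a totally degenerate abelian variety, Goto constructs NA balanced metrics $\phi_k$ from theta functions, and his main theorem \cite[Theorem~3.3.3]{Got26} is the estimate
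$$\sup_{X^\na}|\phi^\NACY-\phi_k|=O(k^{-2}).$$
He asks when NA balanced metrics exist in general, and whether they approximate $\phi^\NACY$ on every maximally degenerate Calabi--Yau variety that admits them \cite[Questions~3.3.6 and~3.3.8]{Got26}. We settle existence, strengthen his theorem, and answer the approximation question in the negative.

\begin{Theorem}[=Theorem~\ref{th:existence}]\label{th:A}
Let $(X,L)$ be a smooth polarized variety over $K$ with $kL$ very ample. An NA balanced metric at level $k$ exists if and only if $(X,kL)$ is Chow semistable. In particular, every polarized Calabi--Yau variety over $K$ has one at each sufficiently large level.
\end{Theorem}

\begin{Rem*}
Existence was proved in \cite[Theorem~3.1.8]{Got26} when there is a Chow stable reduction. Theorem~\ref{th:A} can be viewed as an instance of the root stack valuative criterion of Bejleri, Inchiostro and Satriano \cite{BIS25}. We give a short direct proof.
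\end{Rem*}

In the next statement $X$ need not be maximally degenerate. There $\phi^\NACY$ means the canonical metric, whose Monge--Amp\`ere measure is again Lebesgue measure on the skeleton (\S\ref{ss:unif}).

\begin{Theorem}[=Theorem~\ref{th:abelian}]\label{th:B}
Let $A$ be any abelian variety over $K$. Let $G$ be a finite group of automorphisms of the $K$-variety $A$ that acts freely on the skeleton of $A_\CK$, and let $L$ be ample on $X=A/G$. For all large $k$, and for all $k\geq3$ if $G$ is trivial, the Fubini--Study metric $\phi_k$ of the sup-norm of $k\phi^\NACY$ is NA balanced at level $k$, and
$$\sup_{X^\na}|\phi^\NACY-\phi_k|=\osc_{X^\na}(\phi^\NACY-\phi_k)=\frac{\rho^2}{2k^2}.$$
Here $\rho$ is the covering radius of the character lattice of the toric part of $A_\CK$, for the Euclidean norm given by the polarization.
\end{Theorem}

\begin{Rem*}
For $G$ trivial and $A$ totally degenerate, these are Goto's metrics, so his exponent $2$ is sharp for them. The theorem also covers a maximally degenerate Calabi--Yau threefold with $H^1(\calO_X)=0$ (Example~\ref{eg:igusa}).
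\end{Rem*}

Our main result shows that convergence fails for the most classical maximal degenerations, however the NA balanced metrics are chosen.

\begin{Theorem}[=Theorem~\ref{th:classification} and Corollary~\ref{cr:gap}]\label{th:C}
Let $n\geq2$, let $F\in\C[[t]][x_0,\dots,x_{n+1}]$ be homogeneous of degree $n+2$, and suppose that
$$X=\{x_0\cdots x_{n+1}+tF=0\}\subset\PP^{n+1}_K$$
is smooth. Put $L=\calO_X(1)$. After a linear change of coordinates, there is an explicit rational polyhedron $P\subset\R^{n+2}$ such that, for every $k\geq1$, the NA balanced metrics at level $k$ are exactly
$$\psi_b=\max_i\{\log|x_i|+b_i\},\qquad b\in P\cap\Q^{n+2}.$$
If $X$ is maximally degenerate, there is $\varepsilon>0$ such that $\osc(\phi^\NACY-\phi)\geq\varepsilon$ for every NA balanced metric $\phi$ at every level.
\end{Theorem}

\begin{Rem*}
The variety $X$ is smooth and maximally degenerate for $F=\sum x_i^{n+2}$ and for general $F\in\C[x]$; see \cite{HJMM24}. Thus the counterexamples include quartic K3 surfaces and quintic threefolds. The key step is that the union of the coordinate hyperplanes is Chow polystable at every level when $n\geq2$. We prove this with the toric weight formula of \cite{KSZ92,GKZ94}, which was applied to the Chow stability of irreducible toric varieties in \cite{Ono13,LLSW19}.
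\end{Rem*}

There is a complex-geometric counterpart. Put $c(t):=-1/\log|t|$.

\begin{Theorem}[=Theorem~\ref{th:hybrid}]\label{th:D}
Let $n\geq2$ and $\calX_t=\{x_0\cdots x_{n+1}+t\sum x_i^{n+2}=0\}\subset\PP^{n+1}_\C$. Let $\phi_t^{\mathrm{CY}}$ be the Calabi--Yau metric on $\calO(1)$, and let $\phi_{k,t}$ be the balanced metric at level $k$. For every $k\geq1$,
$$\lim_{t\to0}c(t)\osc_{\calX_t}(\phi_t^{\mathrm{CY}}-\phi_{k,t})=\osc_{X^\na}(\phi^\NACY-\psi_0)>0.$$
\end{Theorem}

\begin{Rem*}
The right side does not depend on $k$, so the limits $k\to\infty$ and $t\to0$ do not commute. If one balances against the Calabi--Yau volume form instead of the Fubini--Study one, they do commute for this family, by recent work of Berglund, H\"ubsch, Jejjala, Mirjani\'c and Mishra \cite{BHJMM26}. They leave open how their limit norms relate to critical metrics. Remark~\ref{rm:nu} shows that these norms are not critical when $n,k\geq2$.
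\end{Rem*}

We do not obtain a classification of all Calabi--Yau varieties on which some sequence of NA balanced metrics converges to $\phi^\NACY$.

\subsection*{Structure of the paper}
\begin{itemize}
\item \S\ref{sc:prelim} collects the facts we use about norms, Chow forms and uniformization.
\item \S\ref{sc:main} proves Theorems~\ref{th:A}, \ref{th:B} and~\ref{th:C}. The three proofs are independent.
\item \S\ref{sc:hybrid} proves Theorem~\ref{th:D}.
\end{itemize}

\subsection*{Notation and conventions}
We put $K_l:=\C((t^{1/l}))$, and $\CK$ is the completion of $\overline K=\bigcup_lK_l$. Its residue field is $\C$ and its value group is $e^\Q$. Line bundles and metrics are written additively. The variety $X$ is smooth, projective and geometrically connected of dimension $n\geq1$. We write $V_k:=H^0(X,kL)$, $N:=\dim V_k$, $\one:=(1,\dots,1)$ and $\osc f:=\sup f-\inf f$.

\section{Preliminaries}\label{sc:prelim}

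\subsection{Norms and Fubini--Study metrics}
Let $V$ be an $N$-dimensional vector space over $K_l$ or $\CK$. A basis $s=(s_i)$ and a vector $\lambda\in\R^N$ define the \emph{diagonalizable norm}
$$\nu_{s,\lambda}\Big(\sum u_is_i\Big):=\max_i|u_i|e^{-\lambda_i}.$$
The same formula defines its base change. Any two diagonalizable norms have a common orthogonal basis, diagonalizability passes to subspaces, and every norm over $K_l$ is diagonalizable \cite[\S1]{BE21}. When $V$ is $V_k$ or a base change of it, and $kL$ is globally generated, we put
$$\FS_k(\nu_{s,\lambda}):=\frac1k\log\sup_{f\neq0}\frac{|f|}{\nu_{s,\lambda}(f)}=\frac1k\max_i\{\log|s_i|+\lambda_i\}.$$

Call $\nu_{s,\lambda}$ \emph{rational} if $\lambda\in\Q^N$. Over $\CK$ this means that the norm has an orthonormal basis. A small perturbation of an orthonormal basis is orthonormal. Hence a rational norm on $V_k\otimes\CK$ has an orthonormal basis defined over some $K_l$. Its \emph{reduction} is the $N$-dimensional complex vector space $\widetilde V_\nu:=\{\nu\leq1\}/\{\nu<1\}$.

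\begin{Lem}\label{lm:descent}
A $\mathrm{Gal}(K_l/K)$-invariant norm $\nu$ on $V_k\otimes K_l$ is the base change of $\nu|_{V_k}$.
\end{Lem}
\begin{proof}
The projections onto the summands of $V_k\otimes K_l=\bigoplus_{j=0}^{l-1}t^{j/l}V_k$ are $\C$-linear combinations of Galois automorphisms, so they do not increase $\nu$. Thus $\nu(\sum t^{j/l}v_j)=\max_je^{-j/l}\nu(v_j)$. The base change of $\nu|_{V_k}$ is also invariant, so it is given by the same formula.
\end{proof}

A basis $\sigma$ of a complex vector space, together with weights $\lambda$, defines a filtration by the subspaces $\mathrm{span}\{\sigma_i\mid\lambda_i\geq c\}$, $c\in\R$.

\begin{Lem}\label{lm:germ}
Let $s,s'$ be orthonormal bases for $\nu$. If $(\widetilde s,\lambda)$ and $(\widetilde s',\lambda')$ define the same filtration of $\widetilde V_\nu$, then $\nu_{s,\tau\lambda}=\nu_{s',\tau\lambda'}$ for all small $\tau\geq0$.
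\end{Lem}
\begin{proof}
Write $s_i=\sum_jg_{ij}s'_j$. Then $|g_{ij}|\leq1$, with strict inequality when $\lambda'_j<\lambda_i$. So $\max_j|g_{ij}|e^{-\tau\lambda'_j}\leq e^{-\tau\lambda_i}$ for small $\tau\geq0$, which gives $\nu_{s',\tau\lambda'}\leq\nu_{s,\tau\lambda}$. Now exchange the two bases.
\end{proof}

\subsection{Critical norms}\label{ss:critical}
Suppose that $kL$ is very ample. The Chow form $R_X$ is a polynomial on $V_k^{n+1}$ of total degree $D=(n+1)k^n(L^n)$. In the coordinates $(u_{ji})_{0\leq j\leq n,\,1\leq i\leq N}$ given by a basis $s$, write
$$R_X=\sum_\alpha r_\alpha u^\alpha,\qquad w_\alpha:=\Big(\sum_j\alpha_{ji}-\frac DN\Big)_i\in\Q^N.$$
Fix a generator $\omega$ of $\det V_k$ and set
\begin{equation}\label{eq:h}
h(\nu_{s,\lambda}):=\max_{r_\alpha\neq0}\{\log|r_\alpha|+\langle w_\alpha,\lambda\rangle\}+\frac DN\log\Big|\frac{\omega}{s_1\wedge\dots\wedge s_N}\Big|.
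\end{equation}
This is $\log\|R_X\|+\frac DN\log\|\omega\|$ for the induced norms. It therefore depends only on the norm, and it is unchanged by scaling and by base change.

\begin{Def}[\cite{Fan22}, {\cite[Definition~3.1.1]{Got26}}]\label{df:balanced}
A rational norm on $V_k\otimes\CK$ is \emph{critical} if it minimizes $h$ among rational norms. A metric $\FS_k(\nu)$ on $L^\na$, with $\nu$ a norm on $V_k$, is \emph{NA balanced at level $k$} if its base change to $\CK$ is the Fubini--Study metric of a critical norm.
\end{Def}

Up to scaling, the rational norms form a single $\SL_N(\CK)$-orbit, on which $h$ is the logarithm of the Chow norm plus a constant. So this is the definition of \cite{Got26}. The algebraicity condition there is automatic, since orthonormal bases can be chosen over some $K_l$. By continuity in $\lambda$, a critical norm minimizes $h$ among all diagonalizable norms.

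For a rational norm $\nu$, take the closure of $X$ in the projective space over the valuation ring given by an orthonormal basis. Let $Z_\nu\subset\PP(\widetilde V_\nu^\vee)$ be the cycle of its special fiber. The Chow form of $Z_\nu$ is the reduction of $R_X$, once $R_X$ is scaled to have norm one.

For a complex cycle $Z$ whose Chow form in a basis $\sigma$ is $\sum\widetilde r_\alpha u^\alpha$, put
$$\wt_Z(\sigma,\lambda):=\max_{\widetilde r_\alpha\neq0}\langle w_\alpha,\lambda\rangle.$$
By the Hilbert--Mumford criterion, $Z$ is Chow semistable if and only if all these numbers are nonnegative.

\begin{Prop}[\cite{Bur92,Zha96}; see {\cite[Theorem~3.1.3]{Got26}}]\label{pr:criterion}
A rational norm $\nu$ is critical if and only if $Z_\nu$ is Chow semistable.
\end{Prop}
\begin{proof}
If $s$ is orthonormal for $\nu$, then $\tau\mapsto h(\nu_{s,\tau\lambda})$ is convex, with right derivative $\wt_{Z_\nu}(\widetilde s,\lambda)$ at $0$. Every diagonalizable norm is $\nu_{s,\lambda}$ for some such $s$, and every basis of $\widetilde V_\nu$ lifts to such an $s$.
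\end{proof}

An effective $n$-cycle $Z$ in $\PP^{N-1}_\C$ is \emph{balanced} if its center of mass
$$\mathfrak m(Z):=\int_Z\frac{zz^*}{|z|^2}\,\omega_{\FS}^n$$
is a scalar matrix. We use the following theorem of Zhang \cite[\S\S1, 3]{Zha96}; see also \cite{PS03}. There is a continuous, $U(N)$-invariant function $\|\cdot\|_{\mathrm{Ch}}$ of the Chow form, homogeneous of degree one and positive away from zero, such that
$$g\longmapsto\log\|gR_Z\|_{\mathrm{Ch}}$$
is geodesically convex on $SU(N)\backslash\SL_N(\C)$, and its critical points are the $g$ for which $gZ$ is balanced. In particular, a balanced cycle is Chow semistable.

\subsection{Uniformization of abelian varieties}\label{ss:unif}
Let $A$ be an abelian variety over $K$, and let $L_A$ be a rigidified ample line bundle with canonical metric $\phi_A$. Every automorphism of the variety $A_\CK$ that preserves $kL_A$ preserves $k\phi_A$ up to a constant. Over $\CK$ we have the following description; see \cite{BL91}, \cite[\S3]{FRSS18} and \cite[\S4]{GS23}.

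\begin{itemize}
\item[(U1)] There is an extension $0\to T\to E\xrightarrow{q}B\to0$ of an abelian variety $B$ with good reduction by a torus $T$, and a covering $p:E^\na\to A^\na_\CK$ whose group is a lattice $\Lambda$. Let $M$ be the character lattice of $T$. Each $u\in M$ gives an algebraically trivial rigidified line bundle $E_u$ on $B$ and a trivialization $e_u$ of $q^*E_u$. Line bundles on $B$ carry their model metrics. The formula $\langle u,\Log x\rangle=\log|e_u(x)|$ defines a surjection $\Log:E^\na\to M_\R^\vee$.

\item[(U2)] We have $p^*L_A=q^*H$ with $H$ ample on $B$, and $p^*\phi_A=q^*\phi_H+Q\circ\Log$. Here $Q$ is a strictly convex quadratic polynomial with rational coefficients. The map $m:=\nabla Q\circ\Log:E^\na\to M_\R$ satisfies $m(\gamma x)=m(x)+\Phi(\gamma)$ for $\gamma\in\Lambda$, where $\Phi:\Lambda\to M$ is injective with finite cokernel. It induces the retraction onto the skeleton $\Sigma\simeq M_\R/\Phi\Lambda$.

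\item[(U3)] A section $f$ of $kL_A$ has a Fourier expansion $p^*f=\sum_{u\in M}f_u$, where $f_u=q^*a_u\otimes e_u$ and $a_u\in H^0(B,kH-E_u)$. For the metric $kq^*\phi_H$, the supremum of $|p^*f|$ on $\Log^{-1}(y)$ is $\max_u\|a_u\|e^{\langle u,y\rangle}$. Moreover
$$H^0(A_\CK,kL_A)=\bigoplus_{[u]\in M/k\Phi\Lambda}V_{[u]},$$
where $V_{[u]}$ consists of the series supported on the class $[u]$. The group $\Lambda$ permutes the terms of such a series transitively, and $f\mapsto a_u$ is an isomorphism $V_{[u]}\simeq H^0(B,kH-E_u)$.
\end{itemize}

Give $M_\R$ the Euclidean norm dual to the Hessian of $Q$. The Legendre transform $Q^*$ then satisfies
\begin{equation}\label{eq:legendre}
Q(y)+Q^*(u)-\langle u,y\rangle=\tfrac12|u-\nabla Q(y)|^2.
\end{equation}
The \emph{covering radius} of $M$ is $\rho:=\max_{v\in M_\R}\dist(v,M)$.

By \cite{Gub10}, $\MA(\phi_A)$ is a Haar measure on $\Sigma$. Suppose that a finite group $G$ acts freely on $A$, and that $L_A$ is the pullback of $L$ on $X=A/G$. The constants $g^*\phi_A-\phi_A$ define a homomorphism $G\to\R$, so they vanish. Hence $\phi_A$ descends to a metric on $L$, whose Monge--Amp\`ere measure is the image of a Haar measure. We denote it by $\phi^\NACY$.

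\section{Non-Archimedean balanced metrics on Calabi--Yau varieties}\label{sc:main}

\subsection{Existence}
We follow the Galois descent in \cite[Theorem~3.1.8]{Got26}, with a fixed point theorem in place of uniqueness.

\begin{Thm}\label{th:existence}
Suppose that $kL$ is very ample. An NA balanced metric at level $k$ exists if and only if $(X,kL)$ is Chow semistable. If $X$ is Calabi--Yau, this holds for all large $k$.
\end{Thm}
\begin{proof}
If $(X,kL)$ is unstable, then $h$ is unbounded below, by \eqref{eq:h} and the Hilbert--Mumford criterion.

Suppose that it is semistable. Semistable reduction \cite[Theorem~2.7]{Zha96} and Proposition~\ref{pr:criterion} give a critical norm, defined over some $K_l$. The norms on $V_k\otimes K_l$ form a Euclidean building. This is a complete CAT(0) space whose geodesics are the affine segments in the apartments $\{\nu_{s,\lambda}\}_\lambda$ \cite[\S3]{BE21}. The function $h$ is continuous and convex on it. It is also Galois invariant, because $R_X$ and $\omega$ are defined over $K$. Its minimum set is thus nonempty, closed, convex and Galois stable. By the Bruhat--Tits fixed point theorem \cite[II.2.8]{BH99}, that set contains an invariant norm.

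By Lemma~\ref{lm:descent}, this norm is $\nu_{s,\lambda}$ for a $K$-basis $s$ of $V_k$. The function $\lambda'\mapsto h(\nu_{s,\lambda'})$ is a maximum of finitely many affine functions with rational coefficients. Since it attains its minimum, it does so at a rational $\lambda'$. Then $\FS_k(\nu_{s,\lambda'})$ is NA balanced.

Finally, polarized Calabi--Yau varieties are asymptotically Chow stable by \cite{Don01}; see \cite[Proposition~3.3.4]{Got26}.
\end{proof}

\subsection{Convergence on abelian varieties and their quotients}
Use the notation of \S\ref{ss:unif}. Let $\nu$ be the sup-norm of $k\phi_A$ on $V:=H^0(A_\CK,kL_A)$. The next lemma extends \cite[Lemma~3.3.1]{Got26}, from which we take the convexity argument that excludes cancellation. (The lattice written there as $\frac1k\mathrm{Im}\,\Phi$ should be $\frac1kM$. The two agree for principal polarizations.)

\begin{Lem}\label{lm:exact}
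Let $k\geq2$. The norm $\nu$ is rational, and $V=\bigoplus V_{[u]}$ is an orthogonal sum. For $x\in E^\na$,
\begin{equation}\label{eq:exact}
(\phi_A-\FS_k(\nu))(p(x))=\frac1{2k^2}\dist(km(x),M)^2.
\end{equation}
If $[u]$ contains no point of $M$ nearest to $km(x)$, then evaluation at $p(x)$ has strictly smaller norm on $V_{[u]}$ than on $V$.
\end{Lem}
\begin{proof}
Measure all sections with $k\phi_A$. By (U2), the supremum of $|f_u|$ on $E^\na$ is $\|f_u\|=\|a_u\|e^{kQ^*(u/k)}$. By (U3), $\nu(f)=\sup_u\|f_u\|$, so the sum is orthogonal. Since $\Lambda$ acts by isometries, $\nu(f)=\|f_u\|$ for $f\in V_{[u]}$ and any representative $u$. The model norm on $H^0(B,kH-E_u)$ is rational and $kQ^*(u/k)\in\Q$. Hence $\nu$ is rational.

For $0\neq f\in V_{[u]}$, equation \eqref{eq:legendre} gives
\begin{equation}\label{eq:term}
\frac{|f_u(x)|}{\nu(f)}=\frac{|a_u(q(x))|}{\|a_u\|}\exp\Big(-\frac{|u-km(x)|^2}{2k}\Big).
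\end{equation}
So evaluation has norm at most $\exp(-\dist(km(x),[u])^2/2k)$ on $V_{[u]}$. It remains to show that this bound is attained when $u\in M$ is nearest to $km(x)$.

On the reduction of $B$, the bundle $kH-E_u$ is a translate of $kH$. It is therefore base point free and has no higher cohomology. So we may choose $a_u\neq0$ with $|a_u(q(x))|=\|a_u\|$. Let $f\in V_{[u]}$ be the corresponding section. Its other terms have indices $u'=u+k\Phi(\gamma)$ with $\gamma\neq0$. The point $u+\Phi(\gamma)\in M$ lies strictly between $u$ and $u'$, and it is no closer to $km(x)$ than $u$ is. Strict convexity of the squared distance gives $|u'-km(x)|>|u-km(x)|$. By \eqref{eq:term}, $f_u$ strictly dominates all other terms at $x$, so $|f(p(x))|=|f_u(x)|$.
\end{proof}

\begin{Thm}\label{th:abelian}
Let $G$ be a finite group of automorphisms of the $K$-variety $A$ acting freely on $\Sigma$, and let $L$ be ample on $X=A/G$. Let $\phi_k$ be the Fubini--Study metric of the sup-norm of $k\phi^\NACY$ on $V_k$. For all large $k$, and for all $k\geq3$ if $G$ is trivial, $\phi_k$ is NA balanced at level $k$ and
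$$\min(\phi^\NACY-\phi_k)=0,\qquad\max(\phi^\NACY-\phi_k)=\frac{\rho^2}{2k^2}.$$
\end{Thm}
\begin{proof}
\emph{Step 1: the abelian variety.} We use the theta group, as in \cite{Kem78,WZ17,Got26}. Let $k\geq3$, so that $kL_A$ is very ample. The automorphisms of the variety $A_\CK$ preserving $kL_A$ form a finite subgroup of $\PGL(V)$. Let $\Gamma\subset\SL(V)$ be its preimage. The theta group acts irreducibly on $V$ \cite[\S1, Theorem~2]{Mum66}, hence so does $\Gamma$.

Each element of $\Gamma$ has finite order and multiplies $\nu$ by a constant, so it is an isometry. Thus $\Gamma$ acts on $\widetilde V:=\widetilde V_\nu$ and preserves $Z:=Z_\nu$. The character of $V$ takes values in $\C\subset\CK$, so $\widetilde V$ has the same character and is irreducible. Choose a $\Gamma$-invariant Hermitian product on $\widetilde V$. By Schur's lemma, $\mathfrak m(Z)$ is scalar. So $Z$ is balanced, and $\nu$ is critical by Proposition~\ref{pr:criterion}.

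\emph{Step 2: the quotient.} Suppose that $G$ is nontrivial. Let $\delta>0$ be the least distance by which a nontrivial element of $G$ moves a point of $\Sigma$. Take $k>2\rho/\delta$ with $k\geq3$ and $kL$ very ample. The sup-norm $\nu'$ on $V_k\otimes\CK=V^G$ is the restriction of $\nu$. It is rational, and averaging over $G$ shows that its reduction is $\widetilde V^G$.

Translation by $\chi\in\Hom(M/k\Phi\Lambda,\C^\times)\subset T$ acts on $V_{[u]}$ by $\chi(u)$. These operators, and those of $G$, are elements of $\Gamma$ multiplied by roots of unity. They therefore act unitarily on $\widetilde V$. In particular, the summands $\widetilde V_{[u]}$ are mutually orthogonal.

Every closed point of $Z$ is the reduction of some $x\in A(\CK)$. It is represented by the reduction $z\in\widetilde V^\vee$ of evaluation at $x$, scaled to norm one. By Lemma~\ref{lm:exact}, the $[u]$-component of $z$ vanishes unless the image of $u/k$ in $\Sigma$ is within distance $\rho/k$ of the image of $x$. As $2\rho/k<\delta$, for $g\neq1$ the vectors $z$ and $gz$ have no nonzero component in common. Hence they are orthogonal, and the orthogonal projection $\pr=|G|^{-1}\sum_gg$ satisfies
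\begin{equation}\label{eq:pr}
|\pr z|^2=\langle\pr z,z\rangle=|z|^2/|G|.
\end{equation}

In particular $\pr z\neq0$, so evaluation at $x$ has the same norm on $V^G$ as on $V$. Since $A(\CK)$ is dense, $\FS_k(\nu')$ pulls back to $\FS_k(\nu)$. It also follows that linear projection defines a morphism between the closures of $A$ and $X$ over the valuation ring. This morphism has degree $|G|$, so $\pr_*Z=|G|Z_{\nu'}$. By \eqref{eq:pr}, $\pr^*\omega_{\FS}=\omega_{\FS}$ on $Z$, and
$$\mathfrak m(Z_{\nu'})=\pr\circ\,\mathfrak m(Z)\circ\pr$$
is scalar on $(\widetilde V^\vee)^G$. So $\nu'$ is critical.

\emph{Step 3: descent.} Put $\nu'=\nu$ if $G$ is trivial. In either case $\nu'$ is the base change of its restriction to some $V_k\otimes K_l$. That restriction is Galois invariant, because $\phi^\NACY$ is defined over $K$. By Lemma~\ref{lm:descent}, $\nu'$ is the base change of the sup-norm on $V_k$. Hence $\phi_k$ is NA balanced. The two extreme values follow from \eqref{eq:exact} and the surjectivity of $m$.
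\end{proof}

\begin{example}\label{eg:igusa}
Let $A$ be the cube of the Tate curve $\mathbb G_m/t^{2\Z}$. Let $G\simeq(\Z/2)^2$ be generated by
$$z\mapsto(tz_1,z_2^{-1},z_3^{-1}),\qquad z\mapsto(z_1^{-1},tz_2,tz_3^{-1}).$$
Every nontrivial element translates one coordinate of $\Sigma=(\R/2\Z)^3$ by $1$, so the theorem applies. The quotient is a threefold of Igusa's type. It has trivial canonical bundle and $H^1(\calO_X)=0$.
\end{example}

\subsection{Chow polystability of the coordinate hyperplanes}\label{ss:polystable}
Let $\Pi:=x_0\cdots x_{n+1}$ and $Y:=\{\Pi=0\}\subset\PP^{n+1}_\C$. Fix $k\geq1$ and put
$$\partial_k:=\Big\{\xi\in\R_{\geq0}^{n+2}\ \Big|\ \sum\xi_i=k,\ \min\xi_i=0\Big\},\qquad I_k:=\partial_k\cap\Z^{n+2}.$$
The set $\partial_k$ is the boundary of a simplex. The monomials $x^a$, $a\in I_k$, form a basis $x^\bullet$ of $\widetilde V:=H^0(Y,\calO(k))$, and $N=|I_k|$. Let $d\xi$ be the uniform probability measure on $\partial_k$.

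\begin{Lem}\label{lm:inequality}
If $g:\partial_k\to\R$ is continuous and concave on each facet, then
$$\int_{\partial_k}g\,d\xi\geq\frac1N\sum_{a\in I_k}g(a).$$
If $n\geq2$ and equality holds, then $g|_{I_k}$ is the restriction of a linear function on $\R^{n+2}$.
\end{Lem}
\begin{proof}
For $1\leq r\leq\min(k,n+1)$, let $I_{k,r}\subset I_k$ be the set of points with exactly $r$ nonzero coordinates. Let $N_r$ be its cardinality and $g_r$ the mean of $g$ on it.

\emph{Step 1: $g_r$ is nondecreasing in $r$.} Let $r\geq2$. Choose $a\in I_{k,r}$ uniformly, and then a pair $\{i,j\}$ in its support uniformly. Define $a'$ by replacing $(a_i,a_j)$ with $(a_i+a_j,0)$ with probability $a_i/(a_i+a_j)$, and with $(0,a_i+a_j)$ otherwise. Both outcomes lie in every facet containing $a$, and their mean is $a$. By concavity, $\mathbb E\,g(a')\leq g_r$. For $b\in I_{k,r-1}$,
$$\Pr(a'=b)=\frac1{N_r\binom r2}\sum_{j:\,b_j=0}\ \sum_{i:\,b_i>0}\ \sum_{c=1}^{b_i-1}\frac c{b_i}=\frac{(n+3-r)(k-r+1)}{2N_r\binom r2}.$$
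This does not depend on $b$. Hence $\mathbb E\,g(a')=g_{r-1}$.

\emph{Step 2: rounding to the lattice.} The following is a probabilistic form of interpolation on the standard triangulation of a dilated simplex. Choose $(\xi_1,\dots,\xi_{n+1})$ uniformly among nonnegative vectors with sum $k$. Independently, choose $y_0$ uniformly in $[0,1)$. Put
$$y_j:=y_0+\xi_1+\dots+\xi_j,\qquad a_j:=\lfloor y_j\rfloor-\lfloor y_{j-1}\rfloor\qquad(1\leq j\leq n+1).$$
Then $a$ is a nonnegative integer vector with sum $k$. Since $\mathbb E\lfloor y_0+c\rfloor=c$ for every real $c$, we have $\mathbb E[a\mid\xi]=\xi$.

The vector $(y_0,\dots,y_n)$ is uniform on the region $0\leq y_0<1$, $y_0\leq\dots\leq y_n\leq y_0+k$, which has volume $k^n/n!$. Prescribing $a$ prescribes the integer parts of the $y_j$. Their fractional parts $\theta_j$ are indexed by $\Z/(n+1)$, as $y_{n+1}=y_0+k$. They are subject only to $\theta_{j-1}\leq\theta_j$ for $j$ in the proper subset $J:=\{j\mid a_j=0\}$. So a given value of $a$ has probability $n!\,k^{-n}v(J)$, where $v(J)$ is the volume that these inequalities cut out of the unit cube.

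View $J$ as a set of edges of the cycle $\Z/(n+1)$. These edges divide the vertices into paths, say of sizes $n_1,n_2,\dots$, and $v(J)=\prod_i1/n_i!$. Adding an edge while keeping $J$ proper joins two paths. This divides $v(J)$ by a binomial coefficient $\binom{n_i+n_j}{n_i}\geq2$. Thus the mean $v_z$ of $v(J)$ over all $J$ with $|J|=z$ satisfies
\begin{equation}\label{eq:half}
v_{z+1}\leq v_z/2\qquad(0\leq z<n).
\end{equation}

Now place both $\xi$ and $a$ in $\R^{n+2}$ by one uniformly random injection of the index sets, with the remaining coordinate equal to zero. Then $\xi$ has law $d\xi$. A point of $I_{k,r}$ has $z+1$ zero coordinates, where $z=n+1-r$. The omitted coordinate is one of these with probability $(z+1)/(n+2)$, and then the other zeros form a uniformly random set $J$ of size $z$. So $a$ equals the given point with probability
$$p_r=\frac{n!}{(n+2)k^n}(z+1)v_z.$$
By \eqref{eq:half}, $p_{r-1}/p_r\leq(z+2)/(2z+2)$. Hence $p_r$ is nondecreasing in $r$, and $p_1<p_2$ when $n,k\geq2$. Jensen's inequality on each facet gives
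$$\int g\,d\xi\geq\sum_rN_rp_rg_r.$$

\emph{Step 3: comparison.} Since $\sum N_rp_r=1$ and $\sum N_r=N$,
$$\sum_rN_rp_rg_r-\frac1N\sum_rN_rg_r=\frac1N\sum_{r<r'}N_rN_{r'}(p_{r'}-p_r)(g_{r'}-g_r)\geq0.$$
This proves the inequality.

Suppose that $n\geq2$ and equality holds. As $p_r>p_1$ for $r>1$, we get $g_r=g_1$ for all $r$. Let $\ell$ be the linear function that agrees with $g$ at the vertices of $\partial_k$. Concavity gives $g\geq\ell$. By symmetry, the mean of $\ell$ on every $I_{k,r}$ is $g_1$. Therefore $g=\ell$ on $I_k$.
\end{proof}

Embed $Y$ in $\PP(\widetilde V^\vee)$, with Chow form $R_Y$. Let $T$ now denote the diagonal torus of $\SL_{n+2}(\C)$. It acts on $\det\widetilde V$ and on $R_Y$ by characters that are invariant under permutations, hence trivial. So $T$ maps into the stabilizer of $R_Y$ in $\SL(\widetilde V)$.

\begin{Prop}\label{pr:polystable}
The cycle $Y\subset\PP(\widetilde V^\vee)$ is Chow semistable. If $n\geq2$, then:
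\begin{itemize}
\item[(i)] the orbit $\SL(\widetilde V)\cdot R_Y$ is closed;
\item[(ii)] the identity component of the stabilizer of $R_Y$ is the image of $T$;
\item[(iii)] if $\lambda\in\Q^N$ and $\wt_Y(\sigma,\lambda)=0$, then the filtration of $(\sigma,\lambda)$ is the one given by the basis $x^\bullet$ and the weights $\langle a,\beta\rangle$, for some $\beta\in\Q^{n+2}$.
\end{itemize}
\end{Prop}
\begin{proof}
The form $R_Y$ is the product of the Chow forms of the components of $Y$. These are the toric varieties of the facets of $\partial_k$. For $\lambda:I_k\to\R$, let $\widehat\lambda$ be its least concave majorant on each facet; these majorants agree on common faces. The largest $\lambda$-weight of a monomial in the Chow form of such a toric variety is $(n+1)\int\widehat\lambda$, where the total volume of the facet is the degree $k^n$ (\cite{KSZ92}; \cite[Chapter~7, \S1 and Chapter~8, \S3]{GKZ94}). Summing over facets,
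$$\frac1D\wt_Y(x^\bullet,\lambda)=\int_{\partial_k}\widehat\lambda\,d\xi-\frac1N\sum_{a\in I_k}\lambda(a).$$
Since $\widehat\lambda\geq\lambda$ on $I_k$, Lemma~\ref{lm:inequality} shows that this is nonnegative. For $n\geq2$ it vanishes only if $\lambda$ is linear.

The $x^a$ have distinct $T$-characters. So the centralizer of $T$ in $\SL(\widetilde V)$ is the diagonal torus $T'$ for the basis $x^\bullet$. By Luna's criterion \cite{Lun75}, a $T$-fixed vector has a closed $\SL(\widetilde V)$-orbit if and only if it has a closed $T'$-orbit. The inequality just proved gives $0\notin\overline{T'R_Y}$. This closure consists of $T$-fixed vectors and contains a closed $T'$-orbit. Hence the closure of $\SL(\widetilde V)R_Y$ contains a nonzero closed orbit, and $Y$ is semistable.

Let $n\geq2$. A one-parameter subgroup of $T'$ along which $R_Y$ has a limit has weight zero, so it is given by a linear $\lambda$. It then lies in the image of $T$ and fixes $R_Y$. Thus $T'R_Y$ is closed, and Luna's criterion gives (i).

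The identity component $S$ of the stabilizer preserves each component $Y_i\simeq\PP^n$ of $Y$ and each hyperplane $Y_i\cap Y_j$ in it. So it acts diagonally on $Y_i$, and commutes with $T$ on $Y$. As $Y$ is connected and spans $\PP(\widetilde V^\vee)$, the commutators of $S$ and $T$ are scalars of determinant one. They are trivial by connectedness. Therefore $S$ is a subtorus of $T'$, and the previous paragraph gives (ii).

For (iii), shift and scale $\lambda$ so that it is integral with sum zero. Let $\eta(c)\sigma_i=c^{\lambda_i}\sigma_i$. This one-parameter subgroup multiplies $u^\alpha$ by $c^{-\langle w_\alpha,\lambda\rangle}$, so $\lim_{c\to0}\eta(c)R_Y$ exists. By (i), the limit lies in the orbit of $R_Y$. By \cite[Theorem~3.3]{BMRT13}, a limit that lies in the orbit equals $gR_Y$ for some $g$ in the unipotent radical of the parabolic subgroup of $\eta$. That parabolic subgroup is the stabilizer of our filtration. So $g^{-1}\eta g$ defines the same filtration and fixes $R_Y$. By (ii), it lies in the image of $T$.
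\end{proof}

\subsection{Failure of convergence on Calabi--Yau hypersurfaces}\label{ss:hyper}
Let $X=\{f=0\}$ be smooth, where $f=\Pi+tF$ as in Theorem~\ref{th:C}, and let $L=\calO_X(1)$. For now $n\geq1$.

We first choose coordinates. The tangent space to $\GL_{n+2}\cdot\Pi$ at $\Pi$ is spanned by the $x_i\Pi/x_j$. These are the monomials of degree $n+2$ that omit at most one variable. Let $W$ be the span of the other monomials. Since $W$ is a complement to the tangent space,
\begin{equation}\label{eq:isolated}
\Pi\text{ is an isolated point of }(\GL_{n+2}(\C)\cdot\Pi)\cap(\Pi+W),
\end{equation}
and the map $(g,w)\mapsto g\cdot(\Pi+w)$ is smooth at $(1,0)$. By Hensel's lemma, after a linear change of coordinates over $\C[[t]]$ we may assume
$$f=\Pi+\sum_{x^a\in W}c_ax^a,\qquad c_a\in t\,\C[[t]].$$
Define
$$P:=\{b\in\R^{n+2}\mid\langle\one-a,b\rangle\leq\ord_tc_a\text{ whenever }c_a\neq0\}.$$
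Let $P^\circ$ be the subset where all these inequalities are strict. It contains $0$, so it is dense in $P$. Both sets are invariant under translation by $\R\one$. For $F=\sum x_i^{n+2}$ no change of coordinates is needed, and $P$ is given by $\sum_jb_j-(n+2)b_i\leq1$ for all $i$.

For $b\in P\cap\Q^{n+2}$, put $y_i=t^{-b_i}x_i$. Then
$$f_b:=t^{-\langle\one,b\rangle}f=\Pi(y)+\sum c_at^{-\langle\one-a,b\rangle}y^a$$
has integral coefficients. Let $Y_b\subset\PP^{n+1}_\C$ be defined by its reduction $\widetilde f_b$.

\begin{Lem}\label{lm:models}
The $x^a$, $a\in I_k$, form a basis of $V_k$. Let $\nu_b$ be the norm for which this basis is orthogonal and $\nu_b(x^a)=e^{-\langle a,b\rangle}$. For $b\in P\cap\Q^{n+2}$:
\begin{itemize}
\item[(i)] $Z_{\nu_b}$ is $Y_b$, embedded by $|\calO(k)|$;
\item[(ii)] $Z_{\nu_b}$ is projectively equivalent to $Y\subset\PP(\widetilde V^\vee)$ if and only if $b\in P^\circ$;
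\item[(iii)] $\nu_b$ is critical.
\end{itemize}
\end{Lem}
\begin{proof}
We have $V_k\otimes\CK=\CK[x]_k/f\,\CK[x]_{k-n-2}$. Let $\nu_b'$ be the quotient of the Gauss norm in the variables $y$. The Gauss norm is multiplicative and $f_b$ has norm one. So the reduction of $\nu_b'$ is $\C[y]_k/\widetilde f_b\,\C[y]_{k-n-2}$, and $Z_{\nu_b'}=Y_b$.

If $b\in P^\circ$, then $\widetilde f_b=\Pi$. The $y^a$, $a\in I_k$, then reduce to a basis, so they form an orthonormal basis. This proves the first assertion, and shows that $\nu_b'=\nu_b$ for rational $b\in P^\circ$. Both $\log\nu_b$ and $\log\nu_b'$ change by at most $k\|b-b'\|_\infty$ when $b$ is replaced by $b'$. So the equality holds for all rational $b\in P$, which gives (i).

Suppose that $Z_{\nu_b}$ is projectively equivalent to $Y$. Then $Y_b$ has $n+2$ distinct components with no common point. Hence $\widetilde f_b$ is a product of independent linear forms, that is, $\widetilde f_b\in\GL_{n+2}(\C)\cdot\Pi$. Write $\widetilde f_b=\Pi+\sum\gamma_ay^a$. The sum runs over the $a$ with $\langle\one-a,b\rangle=\ord_tc_a$, and each $\gamma_a$ is nonzero. For real $\epsilon>0$, substitute $\epsilon^{-b_i}y_i$ for $y_i$ and multiply by $\epsilon^{\langle\one,b\rangle}$. We obtain
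$$\Pi+\sum\gamma_a\epsilon^{\ord_tc_a}y^a\in(\GL_{n+2}(\C)\cdot\Pi)\cap(\Pi+W).$$
This tends to $\Pi$ as $\epsilon\to0$. By \eqref{eq:isolated} the sum is empty, so $b\in P^\circ$. This proves (ii).

For $b\in P^\circ$, (iii) follows from Propositions~\ref{pr:criterion} and~\ref{pr:polystable}. It extends to $P$ because $b\mapsto h(\nu_b)$ is continuous.
\end{proof}

\begin{Thm}\label{th:classification}
Let $n\geq2$ and $k\geq1$. The critical norms on $V_k\otimes\CK$ are exactly the $\nu_b$ with $b\in P\cap\Q^{n+2}$. The NA balanced metrics at level $k$ are exactly the metrics $\psi_b=\max_i\{\log|x_i|+b_i\}$ for these $b$.
\end{Thm}
\begin{proof}
Let $\nu$ be critical. Write $\nu=\nu_{s,\lambda}$, with $s$ orthonormal for $\nu_0$ and $\lambda\in\Q^N$. Since $\nu_{b+c\one}=e^{-kc}\nu_b$, we may rescale $\nu$ and assume $\sum\lambda_i=0$. Put $\nu^\tau:=\nu_{s,\tau\lambda}$ for $0\leq\tau\leq1$. The function $\tau\mapsto h(\nu^\tau)$ is convex and takes its minimum value at both ends, so it is constant.

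\emph{Step 1: for rational $\tau\in[0,1)$, the cycle $Z_{\nu^\tau}$ is projectively equivalent to $Y$.} This is clear for $\tau=0$. Scale $R_X$ so that $\max|r_\alpha|=1$ in the basis $s$. The affine functions
$$h_\alpha(\tau):=\log|r_\alpha|+\tau\langle w_\alpha,\lambda\rangle$$
then satisfy $\max_\alpha h_\alpha=0$ on $[0,1]$. If one of them vanishes at an interior point, it vanishes identically. For rational $0<\tau<1$, the basis $(t^{-\tau\lambda_i}s_i)$ is orthonormal for $\nu^\tau$. In this basis the reduced Chow form is therefore
$$\sum_{h_\alpha\equiv0}\widetilde r_\alpha u^\alpha.$$
This is the limit of $\sum\widetilde r_\alpha u^\alpha$, the Chow form of $Z_{\nu_0}=Y$, under the one-parameter subgroup given by a multiple of $\lambda$. By Proposition~\ref{pr:polystable}(i), it lies in the same orbit.

\emph{Step 2: continuation.} Suppose that $\nu^{\tau_0}=\nu_b$, with $\tau_0\in[0,1)$ and $b\in P$ both rational. By Step~1 and Lemma~\ref{lm:models}(ii), $b\in P^\circ$. Thus $Z_{\nu_b}=Y$ in the basis $(y^a)$. The right derivative of $h(\nu^\tau)$ at $\tau_0$ is zero. This derivative is the weight of $Y$ for $\lambda$ and the reduction of the basis $(t^{-\tau_0\lambda_i}s_i)$. Proposition~\ref{pr:polystable}(iii) and Lemma~\ref{lm:germ} give $\beta'\in\Q^{n+2}$ such that
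\begin{equation}\label{eq:continue}
\nu^{\tau_0+\epsilon}=\nu_{b+\epsilon\beta'}\qquad\text{for all small }\epsilon\geq0.
\end{equation}

\emph{Step 3: conclusion.} Let $\beta$ be the vector that Step~2 gives at $\tau_0=0$. Consider the set of $\tau\in[0,1]$ such that $\tau\beta\in P$ and $\nu^\tau=\nu_{\tau\beta}$. Expand each of the bases $s$ and $(x^a)$ in terms of the other. Equality of the two norms then becomes a finite system of weak linear inequalities in $\tau$. Their coefficients are rational, since $|\CK^\times|=e^\Q$. So our set is an interval $[0,\tau_0]$ with $\tau_0>0$ rational.

Suppose that $\tau_0<1$. Step~2 gives $\tau_0\beta\in P^\circ$ and a vector $\beta'$ as in \eqref{eq:continue}. For $a\in I_k$, the function $\tau\mapsto\log\nu^\tau(x^a)$ is convex. Comparing its slopes on the two sides of $\tau_0$ gives
$$\langle a,\beta'\rangle\leq\langle a,\beta\rangle.$$
Near $\tau_0$, the sum of these functions over $a$ is the logarithm of the determinant norm of $\bigwedge_ax^a$. That is affine in $\tau$, so all the inequalities are equalities. Hence $\beta'=\beta$, and our interval extends beyond $\tau_0$. This is a contradiction. Thus $\tau_0=1$, and $\nu=\nu_\beta$ with $\beta\in P$.

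The converse is Lemma~\ref{lm:models}(iii). Finally, each $\nu_b$ is defined over $K$. Since $I_k$ contains the vertices of $\partial_k$,
$$\FS_k(\nu_b)=\frac1k\max_{a\in I_k}\sum_ia_i(\log|x_i|+b_i)=\psi_b.$$
This proves the statement about metrics.
\end{proof}

\begin{Cor}\label{cr:gap}
Let $n\geq2$. The Monge--Amp\`ere measure of any NA balanced metric on $L^\na$ is supported on at most $n+2$ points. If $X$ is maximally degenerate, there is $\varepsilon>0$ such that $\osc(\phi^\NACY-\phi)\geq\varepsilon$ for all NA balanced metrics $\phi$ of all levels.
\end{Cor}
\begin{proof}
Over some $K_l$, the metric $\psi_b$ is the model metric of $\calO(1)$ on the model $\{f_b=0\}$. Its Monge--Amp\`ere measure has one atom for each component of the special fiber of the normalized model. These components have positive integer degrees, whose sum with multiplicities is $n+2$. Pushing forward to $X^\na$ proves the first assertion.

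If there were no such $\varepsilon$, a sequence of NA balanced metrics would converge uniformly to $\phi^\NACY$ after adding constants. Their Monge--Amp\`ere measures would then converge weakly to $(n+2)\mu$. The support of $\mu$ is infinite. So there are $n+3$ nonnegative continuous functions with disjoint supports and positive $\mu$-integrals. A measure supported on $n+2$ points gives integral zero to at least one of them, which is a contradiction.
\end{proof}

\begin{Rem}
Lemma~\ref{lm:models} also holds for $n=1$. On the Tate curve $x_0x_1x_2+t\sum x_i^3=0$, every $\psi_b$ with $b\in P\cap\Q^3$ is therefore NA balanced at every level. So uniqueness, which was left open in \cite{Got26}, fails for totally degenerate abelian varieties. The constant sequence $\psi_0$ also shows that the choice of $\phi_k$ in Theorem~\ref{th:abelian} matters.
\end{Rem}

\begin{Rem}\label{rm:nu}
Let $F=\sum x_i^{n+2}$ and $n,k\geq2$. The minimizers of $h$ that are diagonal in $(x^a)$ form a rational polyhedron. By Theorem~\ref{th:classification} and the density of rational points, all of them have weights linear in $a$. The limit norm of \cite[Theorem~A]{BHJMM26} is diagonal in this basis, with weights that are symmetric and nonconstant \cite[Proposition~2.7]{BHJMM26}. Such weights are not linear, so that norm does not minimize $h$.
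\end{Rem}

\section{An application via hybrid geometry}\label{sc:hybrid}

\subsection{The Fermat family}
Let $\calX_t=\{\Pi+t\sum x_i^{n+2}=0\}$ with $n\geq2$, and let $X$ be the corresponding variety over $K$. The hybrid space of this family is proper over a small disc, with fiber $\calX_t$ over $t\neq0$ and fiber $X^\na$ over $0$; see \cite{BJ17} and \cite[\S4.1]{Got26}. We write $\psi_0=\max_i\log|x_i|$ on the complex fibers too. By Li's theorem \cite[Theorem~1.2]{Li25}, the potentials $\phi_t^{\mathrm{CY}}$ can be normalized so that
\begin{equation}\label{eq:li}
c(t)(\phi_t^{\mathrm{CY}}-\psi_0)\ \text{ on }\calX_t,\qquad\phi^\NACY-\psi_0\ \text{ on }X^\na
\end{equation}
define a continuous function on the hybrid space.

\begin{Thm}\label{th:hybrid}
Fix $k\geq1$. For small $t\neq0$, the bundle $\calO(1)$ on $\calX_t$ has a balanced metric $\phi_{k,t}$ at level $k$, unique up to a constant. The oscillation of $\phi_{k,t}-\psi_0$ stays bounded as $t\to0$, and
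$$\lim_{t\to0}c(t)\osc_{\calX_t}(\phi_t^{\mathrm{CY}}-\phi_{k,t})=\osc_{X^\na}(\phi^\NACY-\psi_0)>0.$$
\end{Thm}
\begin{proof}
For small $t$, including $t=0$, the $x^a$ with $a\in I_k$ form a basis of $H^0(\calX_t,\calO(k))$. They embed the family in $\PP^{N-1}_\C$. We may choose the Chow forms $R_t$ continuous in $t$, with $R_0=R_Y$. The functions
$$\Psi_t(g):=\log\|gR_t\|_{\mathrm{Ch}}$$
on $\calH:=SU(N)\backslash\SL_N(\C)$ converge locally uniformly to $\Psi_0$. The symmetric group $\mathfrak S_{n+2}$ acts on $\calH$ by conjugation with permutation matrices. This action is isometric and preserves each $\Psi_t$. Its fixed locus $\calH'$ is a closed totally geodesic submanifold through the base point $o$.

We claim that the sublevel sets of $\Psi_0|_{\calH'}$ are bounded. By Proposition~\ref{pr:polystable}(i), the forms of Chow norm at most a given constant in the orbit of $R_Y$ make up a compact set. By Proposition~\ref{pr:polystable}(ii), a sublevel set of $\Psi_0$ therefore lies within bounded distance of the flat in $\calH$ given by $T$. The nearest point projection to this flat is $\mathfrak S_{n+2}$-equivariant, and the only fixed point of the flat is $o$. So every point of $\calH'$ projects to $o$, and the claim follows.

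Choose a ball about $o$ in $\calH'$ on whose boundary $\Psi_0>\Psi_0(o)+1$. For small $t$, the restriction $\Psi_t|_{\calH'}$ has a local minimum $g_t$ inside this ball. The gradient of $\Psi_t$ at $g_t$ is $\mathfrak S_{n+2}$-invariant, hence tangent to $\calH'$, hence zero. Thus $g_t\calX_t$ is balanced. The balanced metric is unique up to a constant by \cite[Theorem~1]{Don01}, since $(\calX_t,\calO(1))$ has finitely many automorphisms. It is
$$\phi_{k,t}=\frac1k\log|g_tx^\bullet|.$$
As $g_t$ stays in a compact set, $\phi_{k,t}-\psi_0$ is bounded independently of $t$.

Since $c(t)\to0$, it remains to show that the fiberwise oscillation of the function \eqref{eq:li} is continuous at $t=0$. By properness, the fiberwise supremum of a continuous function is upper semicontinuous. The points of $X$ that are algebraic over $\C(t)$ are dense in $X^\na$, and each is the hybrid limit of the points of $\calX_t$ on the corresponding algebraic curve. So the supremum is also lower semicontinuous at $0$. Applying this to \eqref{eq:li} and to its negative gives the limit. It is positive by Corollary~\ref{cr:gap}.
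\end{proof}

\end{document}
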